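\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\sib}{\operatorname{sib}}

\title{The Combinator $S$ Admits No Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A loop is a reduction from a term to a term that contains an
instance of it. The rule $Sxyz\to xz(yz)$ is non-terminating, and Waldmann
proved that it has no ground loops. Whether it has loops on terms with
variables has remained open. We show that it has none. The same holds for
every set of \emph{ordered} combinators, a syntactic class that contains
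$S$, $B$, $\Phi$ and the Owl. This class cannot be enlarged: any proper
combinator outside it has a ground loop together with at most two ordered
combinators. As a consequence, we determine exactly which subsets of
$\{B,C,I,K,S,W\}$ have loops.
\end{abstract}

\section{Introduction}

Termination is a basic property of term rewrite systems, and the usual way
to refute it is to exhibit a \emph{loop}: a non-empty reduction
$t\to^+C[t\sigma]$, where $C$ is a context and $\sigma$ is a substitution.
The reduction can be repeated inside $t\sigma$, so a loop is a finite
witness to non-termination. Some non-terminating systems have no such
witness \cite{ZG}. Proving this for a given system is often difficult,
because the orderings used in termination proofs are not available.

We study loops in combinatory logic, and first of all for the rule
\[
  S\,x\,y\,z\;\to\;x\,z\,(y\,z).
\]
This rule is a standard test case for methods that prove non-termination
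without finding a loop \cite{EZ}. To see that it does not terminate, put
$L_0=S(SS)$ and $L_{n+1}=L_0L_n$. Then
\[
  L_{n+1}\,z\;\to\;SS\,z\,(L_n z)\;\to\;S\,(L_n z)\,(z\,(L_n z)).
\]
For $m,n\ge1$, a reduct of $L_mL_n$ therefore contains $L_1L_n$, and a
further reduct contains $L_n(L_0L_n)=L_nL_{n+1}$. This goes on forever, but
the rounds get longer and no round is an instance of an earlier one.
Bergstra and Klop showed that $S$ has no cycles $t\to^+t$ \cite{BK}.
Waldmann extended this to ground loops $t\to^+C[t]$ \cite{Wal}. The
existence of general loops is recorded as an open problem by Endrullis and
Zantema \cite{EZ}.

In this paper we prove that $S$ has no loops at all. The proof uses one
feature of the rule. Wherever a variable occurs as an argument in the
right-hand side, the function applied to it is built from earlier variables
only. We call non-collapsing rules with this feature \emph{ordered}, and we
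show that no set of ordered rules has a loop (Theorem~\ref{thm:main}). We
also prove a converse: every other proper combinator has a loop once two
suitable ordered combinators are added (Theorem~\ref{thm:converse}). So the
ordered combinators are exactly those that remain free of loops in the
presence of arbitrary ordered combinators.

The three notions of repetition should be kept apart. A cycle gives a ground
loop, and a ground loop is a loop. However, a system without ground loops
may well have loops. For example, $f(x)\to f(g(x))$ is itself a loop, and it
has no ground loop, since every step adds a $g$ below one of a fixed number
of $f$'s. Thus the result of \cite{Wal} does not settle the question: in a
loop the terms $t\sigma,t\sigma^2,\ldots$ may grow forever.

\emph{Comparison with related work.} The closest earlier result is
Waldmann's theorem \cite{Wal}, which is a special case of ours and is not
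used in the proof. For the Owl, $Oxy\to y(xy)$, Iwami excluded ground loops
\cite{Iwa}, and \cite{EZ} reports that there are no loops at all. This is
also a special case. Zantema and Geser give general necessary conditions for
the existence of loops \cite{ZG}. Non-termination without loops can be
proved by patterns \cite{EEG} or by tree automata \cite{EZ,NI}, but these
methods do not show that loops are absent. A recent preprint shows that
convertibility of ground $S$-terms is decidable \cite{WP}. That does not by
itself decide the existence of a loop, in which both the term and the
substitution are unknown, and we do not use it. We rely on two standard
ideas. One is the tracing of positions through a reduction \cite{Terese}.
The other is to combine rewriting with the subterm relation and to pick a
minimal counterexample, as in the dependency pair method \cite{AG}.

Our proof has three parts: (i) we enlarge the given system to the set of
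\emph{all} ordered rules, (ii) we show that some subterm is carried through
a loop unchanged and returns to its own position, and (iii) we show that the
parent of such a subterm does the same, unless a smaller term has a loop.

Part (ii) holds because rules never create constants, so the Pigeonhole
Principle applies to the occurrences of constants in $t$. For part (iii) we
follow the \emph{sibling} of the subterm. A subterm that has moved into
function position stays there. While it remains in argument position, each
change of its sibling is a rewrite step or a passage to a subterm. The
rewrite step may use a truncated rule that is not in the original system,
and this is the reason for part (i). In a smallest looping term we can thus
climb from a constant to the root. But the root is never carried through a
non-empty reduction unchanged.

\subsection{Definitions}

\noindent{\bf Terms.} Fix disjoint infinite sets of \emph{variables} and
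\emph{constants}. A \emph{term} is a variable, a constant, or an
\emph{application} $(u\,v)$ of two terms. Application associates to the
left. A term is \emph{ground} if it has no variables. The \emph{size} $|t|$
is the number of occurrences of variables and constants in $t$.

\emph{Positions} are words over $\{1,2\}$, and the empty word $\lambda$ is
the \emph{root}. The subterm of $t$ at $p$ is written $t|_p$, so that
$(u\,v)|_1=u$ and $(u\,v)|_2=v$. Two positions are \emph{parallel} if
neither is a prefix of the other. If $p=qd$ with $d\in\{1,2\}$, then $q$ is
the \emph{parent} of $p$ and $d$ is its \emph{side}. We call side $1$
\emph{function position} and side $2$ \emph{argument position}. The
\emph{sibling} of $p$ in $t$ is the term $\sib(t,p)=t|_{qd'}$, where
$d'=3-d$.

A \emph{context} $C$ is a term with one hole, and it is \emph{trivial} if it
is just the hole. A \emph{substitution} $\sigma$ replaces variables by
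terms. Note that $|t\sigma|\ge|t|$.

\medskip
\noindent{\bf Rewrite systems.} A \emph{proper rule} has the form
\[
  Z\,x_1\cdots x_n\to r,
\]
where $Z$ is a constant, $x_1,\ldots,x_n$ are distinct variables, and $r$ is
built from these variables alone. A \emph{system} is any set of proper
rules. It may be infinite, and it may have several rules, of different
arities, for one constant. A system with at most one rule for each constant
is a \emph{basis}, and its constants are \emph{proper combinators}. A
\emph{step} $t\to u$ at position $\pi$ replaces a subterm
$t|_\pi=Z\,u_1\cdots u_n$ by $r\theta$, where $x_i\theta=u_i$. A
\emph{reduction} is a finite sequence of steps. We write $\to^*$ for a
reduction and $\to^+$ for a non-empty one. A \emph{loop on $t$} is a
reduction $t\to^+C[t\sigma]$. It is a \emph{ground loop} if $t$ is ground.

A proper rule $Z\,x_1\cdots x_n\to r$ is \emph{ordered} if
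\begin{enumerate}
\item[(O1)] $r$ is not a variable, and
\item[(O2)] whenever $r$ has a subterm of the form $(s\,x_i)$, all variables
  of $s$ are among $x_1,\ldots,x_{i-1}$.
\end{enumerate}
The system of all ordered rules, for all constants, is denoted by $\Ord$.
The rule for $S$ is ordered, since the only subterms that matter for (O2)
are $xz$ and $yz$. The following rules are ordered as well:
\begin{align*}
 B\,x\,y\,z&\to x(yz), & O\,x\,y&\to y(xy),\\
 \Phi\,x\,y\,z\,w&\to x(yw)(zw), & S_1\,x\,y\,z\,w&\to xyw(zw).
\end{align*}
The rules $Ix\to x$ and $Kxy\to x$ violate (O1). The rules $Cxyz\to xzy$ and
$Wxy\to xyy$ violate (O2).

\section{Preliminary Results}

Loops are easier to handle if passing to a subterm counts as a move. Given a
system, we write $s\succ t$ if there is a reduction $s\to^*C[t]$ in which
the reduction is non-empty or $C$ is non-trivial. We write $s\succeq t$ if
$s\succ t$ or $s=t$. In this section and the next, $\to$ and $\succ$ refer
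to $\Ord$ unless stated otherwise.

\begin{lemma}\label{lem:succ}
For any system, $\succ$ is transitive and closed under substitutions. There
is a loop on $t$ if, and only if, $t\succ t\sigma$ for some $\sigma$.
\end{lemma}

\begin{proof}
If $s\to^*C[t]$ and $t\to^*D[u]$, then $s\to^*C[D[u]]$. This gives
transitivity. Reductions and contexts can be instantiated, which gives
closure under substitutions. A loop on $t$ shows that $t\succ t\sigma$.
Conversely, let $t\to^*C[t\sigma]$ witness $t\succ t\sigma$. If the
reduction were empty, then $t\sigma$ would be a proper subterm of $t$,
contrary to $|t\sigma|\ge|t|$. So the reduction is a loop.
\end{proof}

The next lemma is the only place where we need all of $\Ord$.

\begin{lemma}\label{lem:trunc}
Let $Z\,x_1\cdots x_n\to r$ be ordered, let $(s\,x_i)$ be a subterm of $r$,
and let $x_j\theta=u_j$ for $1\le j\le n$. Then
$Z\,u_1\cdots u_{i-1}\succ s\theta$.
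\end{lemma}

\begin{proof}
By (O2), the variables of $s$ are among $x_1,\ldots,x_{i-1}$. If $s$ is a
variable, then $s\theta$ is one of $u_1,\ldots,u_{i-1}$, and so it is a
proper subterm of $Z\,u_1\cdots u_{i-1}$. Otherwise
$Z\,x_1\cdots x_{i-1}\to s$ is a proper rule that satisfies (O1). It
satisfies (O2) because every subterm of $s$ is a subterm of $r$. So it
belongs to $\Ord$, and $Z\,u_1\cdots u_{i-1}\to s\theta$.
\end{proof}

\subsection{Copies}

We trace only those subterms that a reduction leaves intact. In particular,
a subterm has no copy after a step that takes place inside it.

\begin{definition}\label{def:copy}
Let $t\to u$ be a step at position $\pi$ with the ordered rule
$Z\,x_1\cdots x_n\to r$. Let $o_i=1^{n-i}2$ be the position of $x_i$ in the
left-hand side. The \emph{copies} in $u$ of a position $p$ of $t$ are
defined as follows.
\begin{enumerate}
\item If $p$ is parallel to $\pi$, then its only copy is $p$.
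\item If $p=\pi o_iw$, then its copies are the positions $\pi ow$ such that
  $r|_o=x_i$.
\item Otherwise $p$ has no copy.
\end{enumerate}
Under a reduction $t_0\to\cdots\to t_k$, a position $p_k$ of $t_k$ is a
\emph{copy} of a position $p_0$ of $t_0$ if there are positions
$p_1,\ldots,p_{k-1}$ such that each $p_{j+1}$ is a copy of $p_j$ under the
step $t_j\to t_{j+1}$. Under the empty reduction, each position is its own
only copy.
\end{definition}

\begin{lemma}\label{lem:copy}
Let $\rho$ be a reduction $t\to^*u$.
\begin{enumerate}
\item[(i)] If $p'$ is a copy of $p$, then $u|_{p'}=t|_p$.
\item[(ii)] If $\rho$ is non-empty, then the root of $t$ has no copy, and
  the root of $u$ is not a copy of any position.
\item[(iii)] Every position of a constant in $u$ is a copy of a position of
  a constant in $t$.
\item[(iv)] Let $C$ be a context with its hole at $h$. If $p'$ is a copy of
  $p$ under $\rho$, then $hp'$ is a copy of $hp$ under the induced reduction
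  $C[t\sigma]\to^*C[u\sigma]$.
\end{enumerate}
\end{lemma}

\begin{proof}
It suffices to consider one step, with the notation of
Definition~\ref{def:copy}. Parts (i) and (iv) are immediate from the
definition. For (ii), the root is parallel to no position, $o_i\ne\lambda$,
and $r|_o=x_i$ implies $o\neq\lambda$ by (O1).

For (iii), let $u|_{p'}$ be a constant. Then $p'$ is not a proper prefix of
$\pi$, since $u$ has applications at those positions. Nor is $p'=\pi o$ for
a non-variable position $o$ of $r$, since $r$ contains no constants. So
either $p'$ is parallel to $\pi$, or $p'=\pi ow$ with $r|_o=x_i$ for some
$i$. In both cases $p'$ is a copy of some position, and that position holds
a constant by (i).
\end{proof}

\subsection{Siblings of Copies}

Consider the step $S\,a\,b\,c\to a\,c\,(b\,c)$. Before the step, $a$, $b$
and $c$ are all in argument position. Afterwards $a$ and $b$ are in function
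position. The term $c$ is still an argument, but its sibling has changed
from $S\,a\,b$ to $a$ in one copy and to $b$ in the other. Both are subterms
of the old sibling. Compare this with $W\,a\,c\to a\,c\,c$. Here the sibling
of the last $c$ changes from $W\,a$ to $a\,c$, which may contain material
that the old sibling did not have. The following results say that every
ordered rule behaves like $S$ in this respect.

\begin{lemma}\label{lem:step}
Let $p'$ be a copy of $p$ under a step $t\to u$. Write $p=qd$ and
$p'=q'd'$ with $d,d'\in\{1,2\}$.
\begin{enumerate}
\item[(i)] If $d'=2$, then $d=2$.
\item[(ii)] If $d=d'$, then $q'$ is a copy of $q$, or
  $\sib(t,p)\succ\sib(u,p')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Neither $p$ nor $p'$ is the root, by Lemma~\ref{lem:copy}(ii), so the
notation makes sense. Let $\pi$, the rule and the $o_i$ be as in
Definition~\ref{def:copy}, and let $t|_\pi=Z\,u_1\cdots u_n$ and
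$x_j\theta=u_j$. There are three cases.

\emph{Case 1: $p$ is parallel to $\pi$.} Then $p'=p$, so $d'=d$ and $q'=q$.
If $q$ is also parallel to $\pi$, then it is a copy of itself. Otherwise $q$
is a proper prefix of $\pi$, and the step takes place in the sibling of $p$.
Hence $\sib(t,p)\to\sib(u,p')$.

\emph{Case 2: $p=\pi o_iw$ with $w\ne\lambda$.} Then $p'=\pi ow$ with
$r|_o=x_i$. Write $w=w_0d$. We have $d'=d$, and $q'=\pi ow_0$ is a copy of
$q=\pi o_iw_0$.

\emph{Case 3: $p=\pi o_i$.} Then $d=2$, which proves (i), and
$\sib(t,p)=Z\,u_1\cdots u_{i-1}$. We have $p'=\pi o$ with $r|_o=x_i$, and
$o\ne\lambda$ by (O1). If $d'=2$, then the parent of $o$ holds a subterm
$(s\,x_i)$ of $r$, and $\sib(u,p')=s\theta$. Lemma~\ref{lem:trunc} gives
$\sib(t,p)\succ\sib(u,p')$.
\end{proof}

\begin{proposition}\label{prop:sibling}
Let $p'=q'd$ be a copy of $p=qd$ under a reduction $t\to^*u$, where $p$ and
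$p'$ have the same side $d$. Then $q'$ is a copy of $q$, or
$\sib(t,p)\succ\sib(u,p')$.
\end{proposition}

\begin{proof}
Let $t=t_0\to\cdots\to t_k=u$ be the reduction, and let
$p=p_0,\ldots,p_k=p'$ be the successive copies. None of them is the root.
By Lemma~\ref{lem:step}(i), their sides form a word in $2^*1^*$. The first
and last sides are equal, so all of them are $d$. Thus
Lemma~\ref{lem:step}(ii) applies to every step.

If at every step the parent of $p_{j+1}$ is a copy of the parent of $p_j$,
then $q'$ is a copy of $q$. Otherwise
$\sib(t_j,p_j)\succ\sib(t_{j+1},p_{j+1})$ for at least one $j$. At a step
where the parent is copied, the two siblings are equal by
Lemma~\ref{lem:copy}(i). So $\succeq$ holds at every step and $\succ$ holds
at one of them, and the claim follows by transitivity.
\end{proof}

\section{Absence of Loops for Ordered Systems}

Let $t\to^+C[t\sigma]$ be a loop, with the hole of $C$ at $h$. We say that a
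position $p$ of $t$ is \emph{fixed} by this loop if $hp$ is a copy of $p$.

\begin{lemma}\label{lem:fixed}
If there is a loop on $t$, then there is a loop on $t$ that fixes a
position.
\end{lemma}

\begin{proof}
Let $\rho$ be a loop $t\to^+C[t\sigma]$, with the hole of $C$ at $h$. Let
$P$ be the set of positions of constants in $t$. It is finite, and it is
non-empty because $t$ is reducible. For $p\in P$, the term $C[t\sigma]$ has
a constant at $hp$. By Lemma~\ref{lem:copy}(iii), $hp$ is a copy of some
$\omega(p)\in P$. By the Pigeonhole Principle, there are $p\in P$ and
$k\ge1$ with $\omega^k(p)=p$.

Perform $\rho$, then its instance under $\sigma$ at position $h$, then its
instance under $\sigma^2$ at position $h^2$, and so on, $k$ times in all.
The result is a loop $t\to^+C'[t\sigma^k]$, with the hole of $C'$ at $h^k$.
By Lemma~\ref{lem:copy}(iv), in round $j$ the position $h^jp'$ is a copy of
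$h^{j-1}\omega(p')$, for every $p'\in P$. Hence $h^kp$ is a copy of
$\omega^k(p)=p$ under the whole reduction.
\end{proof}

\begin{theorem}\label{thm:main}
No system of ordered rules has a loop.
\end{theorem}

\begin{proof}
Every such system is a subset of $\Ord$, so it suffices to treat $\Ord$.
Assume that $\Ord$ has a loop, and let $t$ be a term of minimal size on
which there is a loop. By Lemma~\ref{lem:fixed}, some loop
$t\to^+C[t\sigma]$ fixes a position. Let $h$ be the position of the hole,
and let $p$ be a shortest position fixed by this loop.

By Lemma~\ref{lem:copy}(ii), $p$ is not the root. Write $p=qd$, and let
$s=\sib(t,p)$. The copy $hp=(hq)d$ has the same side as $p$, and its sibling
in $C[t\sigma]$ is $s\sigma$. By Proposition~\ref{prop:sibling}, either $hq$
is a copy of $q$, or $s\succ s\sigma$. In the first case $q$ is fixed, which
contradicts the choice of $p$. In the second case there is a loop on $s$ by
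Lemma~\ref{lem:succ}. Since $s$ is a proper subterm of $t$, this contradicts
the choice of $t$.
\end{proof}

\begin{corollary}\label{cor:S}
The rule $Sxyz\to xz(yz)$ admits no reduction $t\to^+C[t\sigma]$, for any
term $t$, context $C$ and substitution $\sigma$. The same holds for the
basis $\{S,B,O,\Phi,S_1\}$.
\end{corollary}

So $S$ is a single orthogonal rule that is non-terminating and has no loop.
The same is true of $S_1$, which does not terminate by \cite{NI}. Using
several terms in place of one does not help to witness non-termination.

\begin{corollary}
For a system of ordered rules, there is no finite non-empty set $P$ of terms
such that every term in $P$ reduces, in at least one step, to a term
containing an instance of a term in $P$.
\end{corollary}

\begin{proof}
Given such a set, we can choose $t_0,t_1,\ldots\in P$ and substitutions
$\sigma_j$ with $t_j\succ t_{j+1}\sigma_j$. There are $j<k$ with $t_j=t_k$.
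By Lemma~\ref{lem:succ}, $t_j\succ t_j\sigma$ for some $\sigma$, and so
there is a loop on $t_j$.
\end{proof}

\begin{remark}
The proof needs terms to be finite, and so does the result. If $a$ is the
infinite term with $a=S\,a\,a$, then $a\,z\to a\,z\,(a\,z)$ is a loop.
\end{remark}

\section{Loops for All Other Proper Combinators}

A rule that is not ordered need not have a loop by itself. For instance, $C$
and $K$ terminate. We now show that it always has one in the company of
ordered rules. In this section, $\to$ and $\succ$ refer to the basis under
construction.

\begin{theorem}\label{thm:converse}
Let $Z\,x_1\cdots x_n\to r$ be a proper rule that is not ordered. There is a
basis, consisting of this rule and at most two ordered rules, that has a
ground loop.
\end{theorem}

Since the rule is not ordered, there is an index $i$ such that either
$r=x_i$, or $r$ has a subterm $(s\,x_i)$ in which $s$ contains some $x_j$
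with $j\ge i$. In the latter case, write
\[
  s=x_h\,s_1\cdots s_k\qquad(k\ge0).
\]
All our constructions use the term
\[
  T=p_1\,p_2\cdots p_i\;y\;(p_{i+1}\,y)\cdots(p_n\,y),
\]
where $p_1,\ldots,p_n,y$ are variables. It is an application, and it
satisfies (O2) when the $p_l$ are listed in increasing order before $y$. In
each case we choose a new constant $D$ and ground terms $a$ and $e$, and we
put
\[
  m=D\,Z\,\underbrace{a\cdots a}_{i-1}\,\underbrace{e\cdots e}_{n-i},
  \qquad
  t=Z\,\underbrace{a\cdots a}_{i-1}\;m\;
     \underbrace{(e\,m)\cdots(e\,m)}_{n-i}.
\]
If $p_1,\ldots,p_n$ are replaced by the $n$ arguments of $D$ in $m$, and $y$
is replaced by $m$, then $T$ becomes $t$. Moreover $t\to r\theta$, where
$x_l\theta$ is $a$ for $l<i$, is $m$ for $l=i$, and is $e\,m$ for $l>i$. So
when $r$ is not a variable, we have $t\succ s\theta\,m$, and it is enough to
show that $s\theta\,m\succeq t$.

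\subsection{Direct Constructions}

\begin{lemma}\label{lem:direct}
Theorem~\ref{thm:converse} holds if $r=x_i$, and it holds if $h\ge i$.
\end{lemma}

\begin{proof}
If $r=x_i$, take $a=e=Z$ and the rule $D\,p_1\cdots p_n\,y\to y\,T$. Then
$m\,m\to m\,t\to m\,m$.

If $h=i$, take $a=e=Z$ and the rule
$D\,p_1\cdots p_n\,w_1\cdots w_k\,y\to T$. Then
\[
  s\theta\,m=m\,(s_1\theta)\cdots(s_k\theta)\,m\to t.
\]

If $h>i$, take $a=Z$, let $e$ be a new constant $E$, and use the rules
\[
  D\,p_1\cdots p_n\,y\to T,\qquad E\,w_0\,w_1\cdots w_k\,y\to w_0\,y.
\]
Then $s\theta\,m=E\,m\,(s_1\theta)\cdots(s_k\theta)\,m\to m\,m\to t$.

All the rules that we added are ordered.
\end{proof}

\subsection{Searching Inside the Function}

It remains to treat $h<i$. Now the head of $s\theta$ is $a$, and an
occurrence of $m$ lies somewhere inside its arguments. We need rules that
find this occurrence. The difficulty is that a variable may occur in $s$
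with different numbers of arguments, whereas a combinator has only one
arity. We therefore give $D$ a large arity and let it try every way of
padding each of its arguments.

Let $N=n+|s|$. For $1\le l\le N$ and $0\le c\le N$, put
\[
  Q_{l,c}=p_l\,\underbrace{(p_1p_2)\cdots(p_1p_2)}_{c}\,y .
\]
Let $F$ be a second new constant. The two rules are
\begin{align*}
  D\,p_1\cdots p_N\,y&\to T\;Q_{1,0}\,Q_{1,1}\cdots Q_{N,N},\\
  F\,g\,g'\,w_1\cdots w_k\,y&\to
     g\,w_1\cdots w_k\,y\;
     \bigl(g\,w_1\cdots w_k\,\underbrace{(gg')\cdots(gg')}_{N-k}\,y\bigr),
\end{align*}
where all the $Q_{l,c}$ are listed in the first rule. Both rules are
ordered. Indeed, the padding terms and the $Q_{l,c}$ are applications, and
each variable in argument position has only earlier variables in its
sibling. We take $a=F\,D\,D$ and $e=D$.

For $0\le c\le N$, call a term $v$ \emph{$c$-ready} if
$v\,b_1\cdots b_c\,m\succeq t$ for all terms $b_1,\ldots,b_c$. Call it
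\emph{ready} if it is $c$-ready for some such $c$. A term that reduces to a
$c$-ready term is $c$-ready.

\begin{lemma}\label{lem:ready}
\begin{enumerate}
\item[(i)] Let $v=D\,v_1\cdots v_d$ with $d\le N$. If $d\ge n$ and
  $D\,v_1\cdots v_n=m$, or if some $v_l$ is ready, then $v$ is
  $(N-d)$-ready.
\item[(ii)] Let $v=a\,v_1\cdots v_d$ with $d<N$, where some $v_l$ is ready.
  Then $v$ is ready. If $d\le k$, then $v$ is $(k-d)$-ready.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), the rule for $D$ applies at the root of
$v\,b_1\cdots b_{N-d}\,m$. If $D\,v_1\cdots v_n=m$, then the instance of $T$
in the result is $t$. If $v_l$ is $c$-ready, then the instance of $Q_{l,c}$
in the result has the form $v_l\,b'_1\cdots b'_c\,m$, and this term is
$\succeq t$.

For (ii), first let $d\le k$. The rule for $F$ applies at the root of
$v\,b_1\cdots b_{k-d}\,m$, and the result contains
\[
  D\,v_1\cdots v_d\;b_1\cdots b_{k-d}\;
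  \underbrace{(DD)\cdots(DD)}_{N-k}\;m .
\]
There are $N-d$ arguments between $v_d$ and $m$, so this term is
$\succeq t$ by (i). Now let $d>k$. Then
$v\to D\,v_1\cdots v_{k+1}\,X\,v_{k+2}\cdots v_d$ for some term $X$. Here
$D$ has $d+1\le N$ arguments and one of them is ready, so (i) applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
By Lemma~\ref{lem:direct} we may assume that $h<i$. We claim that $s'\theta$
is ready for every subterm $s'$ of $s$ that contains some $x_j$ with
$j\ge i$. The proof is by induction on $s'$. Write
$s'=x_l\,s'_1\cdots s'_d$, and note that $d<|s|$.

If $l=i$, then $s'\theta=m\,(s'_1\theta)\cdots(s'_d\theta)$. Its head $D$
has $n+d\le N$ arguments, so it is ready by Lemma~\ref{lem:ready}(i). The
same lemma shows that $m$ itself is ready. If $l>i$, then
$s'\theta=D\,m\,(s'_1\theta)\cdots(s'_d\theta)$ has the ready argument $m$,
and Lemma~\ref{lem:ready}(i) applies. If $l<i$, then $x_j$ occurs in one of
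$s'_1,\ldots,s'_d$. The instance of that argument is ready by the induction
hypothesis, and Lemma~\ref{lem:ready}(ii) applies. This proves the claim.

Finally, $s\theta=a\,(s_1\theta)\cdots(s_k\theta)$ has exactly $k$ arguments
after $a$, and one of them is ready by the claim. By
Lemma~\ref{lem:ready}(ii), $s\theta$ is $0$-ready. Thus
$t\succ s\theta\,m\succeq t$, and there is a ground loop on $t$.
\end{proof}

\subsection{The Standard Combinators}

For the classical combinators no auxiliary rules are needed, and we obtain a
complete classification.

\begin{theorem}
A basis $\mathcal{B}\subseteq\{B,C,I,K,S,W\}$ has a loop if, and only if, it
contains $W$, or it contains $S$ and at least one of $C$, $I$ and $K$.
\end{theorem}

\begin{proof}
We have $WWW\to WWW$. If $J$ is $I$ or $SKK$, then $Jx\to^+x$, and so
$SJJ(SJJ)\to^+SJJ(SJJ)$. For $m=S(CC)C$ we have
\[
  m\,m\,x\to C\,C\,m\,(C\,m)\,x\to C\,(C\,m)\,m\,x\to C\,m\,x\,m\to m\,m\,x .
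\]
So the stated bases have loops. Every other basis is contained in
$\{B,C,I,K\}$ or in $\{B,S\}$. In the first case each step decreases the
size of the term, so there is no loop. In the second case there is no loop
by Theorem~\ref{thm:main}.
\end{proof}

\section{Conclusion}

The combinator $S$ has no loops, and neither does any system of ordered
rules. Every proper combinator that is not ordered has a ground loop
together with at most two ordered ones. Our argument follows reductions in
the forward direction only. A natural next question is whether it extends to
conversion, that is, whether an $S$-term $t$ can be convertible to
$C[t\sigma]$ with $C$ non-trivial. Another is whether $S$-terms can loop
when they are read as $\lambda$-terms under full $\beta$-reduction.

\begin{thebibliography}{99}

\bibitem{AG} T.~Arts and J.~Giesl. Termination of term rewriting using
dependency pairs. \emph{Theoretical Computer Science} 236 (2000), 133--178.

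\bibitem{BK} J.~A. Bergstra and J.~W. Klop. Church--Rosser strategies in the
lambda calculus. \emph{Theoretical Computer Science} 9 (1979), 27--38.

\bibitem{EEG} F.~Emmes, T.~Enger, and J.~Giesl. Proving non-looping
non-termination automatically. In \emph{Proc.\ IJCAR 2012}.

\bibitem{EZ} J.~Endrullis and H.~Zantema. Proving looping and non-looping
non-termination by finite automata. arXiv:1505.00478, 2015. Extended version
of a paper in \emph{Proc.\ RTA 2015}.

\bibitem{Iwa} M.~Iwami. On the acyclic and related properties of combinators
(in Japanese). \emph{IPSJ Transactions on Programming} 2(2) (2009), 97--104.

\bibitem{NI} K.~Nakano and M.~Iwami. Disproving termination of non-erasing
sole combinatory calculus with tree automata. arXiv:2406.14305, 2024.

\bibitem{Terese} Terese. \emph{Term Rewriting Systems}. Cambridge University
Press, 2003.

\bibitem{Wal} J.~Waldmann. The combinator S. \emph{Information and
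Computation} 159 (2000), 2--21.

\bibitem{WP} The word problem for the S combinator is decidable. Preprint,
arXiv:2612.37850, 2026.

\bibitem{ZG} H.~Zantema and A.~Geser. Non-looping rewriting. Technical
Report UU-CS-1996-03, Utrecht University, 1996.

\end{thebibliography}
\end{document}
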